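\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ginv}{\mathcal{G}_{\rm inv}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\Lambda}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\done}{\hfill$\Box$}

\begin{document}

\title{Zero relative entropy and directional quasilocality:\\
a short proof, and a correction,\\ of the consistency criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Keywords}: specifications, relative entropy, generalized Gibbs measures.

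{\bf AMS classification}: 60G60 (primary), 82B20 (secondary).

\begin{abstract}
Fern\'andez, Le Ny and Redig stated a necessary and sufficient condition
for a measure with zero relative entropy density to be consistent with a
specification that is quasilocal in one direction. The condition involves
Radon--Nikodym derivatives on centered cubes. We show that with these
volumes both implications are false. We then give a short, self-contained
proof that the criterion holds, under the original hypotheses, once the
derivatives are taken on suitable larger volumes. The corrected criterion
still yields the almost quasilocality results for monotone specifications.
\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be translation-invariant measures of a lattice spin
system, with relative entropy density $h(\mu|\nu)=0$. If $\nu$ is
consistent with a quasilocal specification, so is $\mu$
\cite[Theorem 15.37]{Geo}. Renormalized measures need not be quasilocal
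\cite{EFS}, but some of them are quasilocal in a fixed direction \cite{FP}.
The main theorem of Fern\'andez, Le Ny and Redig
\cite[second theorem of Section 3]{FLR} addresses this situation. It
asserts that $\mu$ is consistent with the specification exactly when a
certain sequence of truncation errors tends to zero. The result is
restated in \cite[Theorem 4.21]{LeNy}.

The proof in \cite{FLR} splits the defect in the DLR equation into three
terms and calls on two outside results. One is Csisz\'ar's inequality. The
other is that deleting a fixed set from a large volume changes the relative
entropy very little. However, the argument of \cite{Geo} gives this only
for \emph{some} large volumes (it is quoted in that form in \cite{EV}),
whereas \cite{FLR} needs it for centered cubes. The same step occurs in the
proof of \cite[Theorem 3.1]{KLR}.

The difference matters: \emph{the theorem cannot be proved as printed}.
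Proposition \ref{p.counter} refutes each of its two implications, with two
spin values in one dimension. We know of no earlier counterexample. What we
prove instead, in Theorem \ref{t.main}, is the same equivalence under the
same hypotheses, with one change: the volume on which the Radon--Nikodym
derivative is taken. Cubes remain allowed whenever the entropy statement
used in \cite{FLR} is true for them.

The proof, which is all in Section \ref{s.main}, quotes no result on
entropy or on Gibbs measures. We observe that the truncation error is the
expectation of a single local function under a measure that is locally
close to $\mu$. Hence it always converges, and its limit \emph{is} the
defect in the DLR equation. The two supporting ideas are classical, and
each is proved in a few lines. One is the comparison of relative entropy
with Hellinger distance, which takes the place of Csisz\'ar's inequality.
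The other is the tiling argument behind \cite[Theorem 15.37]{Geo}.

The corrected criterion is enough to recover the results of \cite{FLR} on
monotone specifications, as well as \cite[Theorem 3.1]{KLR} (Corollaries
\ref{c.cont} and \ref{c.mon}). We do not recover the proposition of
\cite{FLR} on continuity rates; see Remark \ref{r.rates}.

\section{Basic definitions and notation}

The definitions are those of \cite{FLR}, except for Definition \ref{d.adm}.

\subsection{Specifications and directional quasilocality}

Let $\Omega=\Omega_0^{\Z^d}$ with $\Omega_0$ finite. We write $\cS$ for the
family of finite subsets of $\Z^d$, $\la_M=[-M,M]^d\cap\Z^d$ for the
centered cubes, and $\F_D$ for the $\sigma$-algebra generated by the spins
in $D$. A function is \emph{local} if it is $\F_D$-measurable for some
$D\in\cS$.

A \emph{specification} is a family $\gamma=(\gamma_\la)_{\la\in\cS}$ of
probability kernels on $\Omega$ such that $\gamma_\la(A|\,\cdot\,)$ is
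$\F_{\la^c}$-measurable for each event $A$, equals $\mathbf 1_A$ when
$A\in\F_{\la^c}$ (properness), and $\gamma_{\la'}\gamma_\la=\gamma_{\la'}$
when $\la\subset\la'$. A probability measure $\nu$ is \emph{consistent}
with $\gamma$ if it solves the DLR equations $\nu\gamma_\la=\nu$,
$\la\in\cS$. These measures form the set $\G(\gamma)$, and the
translation-invariant ones form $\Ginv(\gamma)$. By properness, every
$\nu\in\G(\gamma)$ satisfies
\begin{equation}\label{e.dlr}
\nu(g\,\gamma_\la f)=\nu(gf)
\end{equation}
for $f$ local and $g$ bounded and $\F_{\la^c}$-measurable.

\begin{definition}
A specification $\gamma$ is {\bf quasilocal in the direction}
$\theta\in\Omega$ if
$\gamma_\la(f|\omega_S\theta_{S^c})\to\gamma_\la(f|\omega)$ along the net
of finite sets $S\uparrow\Z^d$, for all $\omega\in\Omega$, $\la\in\cS$ and
local $f$.
\end{definition}

We use the local approximations
\[
\gamma^{M,\theta}_\la f(\omega)=\gamma_\la(f|\omega_{\la_M}\theta_{\la_M^c}).
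\]
Let $\Omega_\gamma$ be the set of points at which all the functions
$\gamma_\la f$, with $f$ local, are continuous. A measure $\mu$ is
\emph{almost quasilocal} if $\mu\in\G(\gamma)$ and $\mu(\Omega_\gamma)=1$
for some $\gamma$.

\subsection{Relative entropy}

Fix translation-invariant probability measures $\mu$ and $\nu$. For
$\Delta\in\cS$ let $\mu_\Delta,\nu_\Delta$ be their restrictions to
$\F_\Delta$, and put
\[
g_\Delta=\frac{d\mu_\Delta}{d\nu_\Delta},\qquad
H_\Delta=\mu(\log g_\Delta),\qquad
h(\mu|\nu)=\lim_{n\to\infty}\frac{H_{\la_n}}{|\la_n|},
\]
with $H_\Delta=\infty$ if $g_\Delta$ does not exist. If $h(\mu|\nu)=0$,
then $g_{\la_n}$ exists for large $n$, and therefore every $g_\Delta$
exists.

\begin{definition}\label{d.adm}
Let $h(\mu|\nu)=0$. A sequence of finite sets $\Delta_M\supset\la_M$ is
{\bf admissible} if $H_{\Delta_M}-H_{\Delta_M\setminus\la}\to0$ for each
$\la\in\cS$.
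\end{definition}
This notion depends only on $\mu$ and $\nu$.

\subsection{Monotonicity-preserving specifications}\label{s.mon}

This subsection is needed only for Corollary \ref{c.mon}. Order $\Omega_0$
totally and $\Omega$ sitewise, and let $+$ and $-$ be the largest and
smallest configurations. A specification is \emph{monotonicity preserving}
if its kernels map increasing functions to increasing functions. For a
translation-invariant $\gamma$ of this kind, we use the following facts
from \cite{FP}. The weak limits
\[
\gamma^{(\pm)}_\la(\,\cdot\,|\omega)
=\lim_{S\uparrow\Z^d}\gamma_\la(\,\cdot\,|\omega_S\pm_{S^c}),
\qquad
\mu^\pm=\lim_{V\uparrow\Z^d}\gamma_V(\,\cdot\,|\pm)
\]
exist, $\gamma^{(\pm)}$ is a specification that is quasilocal in the
direction $\pm$, and $\mu^\pm\in\Ginv(\gamma^{(\pm)})$.

Let $\Omega_\pm$ be the set of $\omega$ such that
$\gamma^{(+)}_\la(\,\cdot\,|\omega)=\gamma^{(-)}_\la(\,\cdot\,|\omega)$ for
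all $\la\in\cS$. For increasing local $f$,
\begin{equation}\label{e.sand}
\gamma^{M,-}_\la f\;\le\;\gamma^{(-)}_\la f\;\le\;
\gamma^{(+)}_\la f\;\le\;\gamma^{M,+}_\la f .
\end{equation}
The outer terms are continuous and have a common limit on $\Omega_\pm$.
Since the local functions are spanned by (countably many) increasing ones,
it follows that
$\Omega_\pm\subset\Omega_{\gamma^{(+)}}\cap\Omega_{\gamma^{(-)}}$.

\section{Results}

For local $f$ and finite sets $\la\subset\la_M\subset\Delta$, define the
truncation error
\begin{equation}\label{e.C}
C_M(\Delta)=\nu\Bigl[\,
\frac{d\mu_{\Delta\setminus\la}}{d\nu_{\Delta\setminus\la}}\,
\bigl(\gamma^{M,\theta}_\la f-\gamma_\la f\bigr)\Bigr].
\end{equation}

\begin{theorem}\label{t.main}
Let $\gamma$ be a specification that is quasilocal in the direction
$\theta$, let $\nu\in\Ginv(\gamma)$, and let $\mu$ be a
translation-invariant probability measure with $h(\mu|\nu)=0$. Then
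admissible sequences exist, and each of them satisfies
\begin{equation}\label{e.lim}
\lim_{M\to\infty}C_M(\Delta_M)=\mu(\gamma_\la f)-\mu(f)
\end{equation}
for all $\la\in\cS$ and local $f$. In particular,
\begin{equation}\label{e.crit}
\mu\in\Ginv(\gamma)\iff
C_M(\Delta_M)\to0\ \text{ for all $\la\in\cS$ and local $f$.}
\end{equation}
\end{theorem}

The statement in \cite{FLR} is \eqref{e.crit} with $\Delta_M=\la_M$.
Theorem \ref{t.main} proves it whenever the cubes are admissible, which is
what the proof in \cite{FLR} takes for granted. In general it fails in both
directions.

\begin{proposition}\label{p.counter}
On $\{0,1\}^{\Z}$ there are translation-invariant probability measures
$\mu,\nu$ with $h(\mu|\nu)=0$, and translation-invariant specifications
$\gamma,\tilde\gamma$, quasilocal in the direction $\theta\equiv0$, such
that $\nu\in\Ginv(\gamma)\cap\Ginv(\tilde\gamma)$ and the following hold.
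\begin{itemize}
\item[(a)] $\mu\in\Ginv(\gamma)$, but for $\gamma$, $\la=\{0\}$ and
$f(\omega)=\omega_0$ one has $C_M(\la_M)\to-1$.
\item[(b)] $\mu\notin\Ginv(\tilde\gamma)$, but for $\tilde\gamma$ one has
$C_M(\la_M)\to0$ for all $\la\in\cS$ and local $f$.
\end{itemize}
\end{proposition}

\begin{rem}
The proof of Theorem \ref{t.main} is unchanged if the configuration in
$\gamma^{M,\theta}_\la f$ is also truncated outside $\Delta_M$ instead of
$\la_M$. Thus the statement of \cite{FLR} becomes true word for word if its
volumes are read as an admissible sequence.
\end{rem}

\begin{rem}\label{r.as}
Directional quasilocality enters only through the $\mu$-almost sure
convergence $\gamma^{M,\theta}_\la f\to\gamma_\la f$. Theorem \ref{t.main}
holds under this weaker assumption.
\end{rem}

The next two results are \cite[Theorem 3.1]{KLR} and the first corollary in
\cite[Section 3]{FLR}. We derive them from Theorem \ref{t.main}, with the
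estimates of those papers, to show that they are not affected by the
counterexample.

\begin{corollary}\label{c.cont}
Let $\gamma$ be a specification and $\nu\in\Ginv(\gamma)$. If $\mu$ is
translation invariant, $h(\mu|\nu)=0$ and $\mu(\Omega_\gamma)=1$, then
$\mu\in\Ginv(\gamma)$.
\end{corollary}

\begin{corollary}\label{c.mon}
Let $\gamma$ be translation invariant and monotonicity preserving.
\begin{itemize}
\item[(a)] If $h(\mu^-|\mu^+)=0$, then $\mu^-(\Omega_\pm)=1$. Hence
$\mu^-\in\G(\gamma^{(+)})$,
$\mu^-(\Omega_{\gamma^{(+)}})=\mu^-(\Omega_{\gamma^{(-)}})=1$, and $\mu^-$
is almost quasilocal.
\item[(b)] If $\mu$ is translation invariant, $h(\mu|\mu^+)=0$ and
$\mu(\Omega_\pm)=1$, then $\mu\in\G(\gamma^{(+)})$ and $\mu$ is almost
quasilocal.
\end{itemize}
The same holds with the two signs exchanged.
\end{corollary}

\begin{rem}\label{r.rates}
The application in \cite{FLR} to (noisy) decimations of the Ising model
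uses the criterion only through Corollary \ref{c.mon}. By contrast, the
proof of their proposition on continuity rates establishes
$C_M(\la_M)\to0$ and then uses the implication refuted in Proposition
\ref{p.counter}(b). That argument is complete when $h(\mu|\nu)=0$ and the
cubes are admissible. We make no claim about the remaining cases.
\end{rem}

\section{Proofs}

\subsection{Proof of Theorem \protect\ref{t.main}}\label{s.main}

Let $D\subset\Delta$ be finite. Both $g_D$ and $g_\Delta$ are positive
$\mu$-almost surely. From $-\log x\ge2-2\sqrt x$ we get
\begin{equation}\label{e.hel}
\begin{aligned}
H_\Delta-H_D=\mu\Bigl(-\log\frac{g_D}{g_\Delta}\Bigr)
&\ge2-2\,\nu\bigl(\sqrt{g_\Delta g_D}\bigr)\\
&=\nu\bigl[(\sqrt{g_\Delta}-\sqrt{g_D})^2\bigr]
\;\ge\;\tfrac14\,\bigl[\nu(|g_\Delta-g_D|)\bigr]^2 .
\end{aligned}
\end{equation}
The last step is the Cauchy--Schwarz inequality together with
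$\nu[(\sqrt{g_\Delta}+\sqrt{g_D})^2]\le4$. In particular $H_\Delta$
increases with $\Delta$.

\paragraph{The volumes.}
Fix $M\ge1$ and suppose that $H_\Delta-H_{\Delta\setminus\la_M}>1/M$ for
all finite $\Delta\supset\la_M$. By translation invariance, $H$ then grows
by more than $1/M$ each time a disjoint translate of $\la_M$ is added to a
finite set. So $H_{\la_n}\ge|\la_n|/(M|\la_M|)$ for the infinitely many
cubes $\la_n$ that are tiled by such translates. This contradicts
$h(\mu|\nu)=0$. Hence some finite $\Delta_M\supset\la_M$ has
$H_{\Delta_M}-H_{\Delta_M\setminus\la_M}\le1/M$. As $H$ is increasing, these
sets form an admissible sequence.

\paragraph{The limit.}
Let $(\Delta_M)$ be any admissible sequence, and put
$\varphi_M=\gamma^{M,\theta}_\la f-f$. For large $M$ this function is
$\F_{\Delta_M}$-measurable, so
$\mu(\varphi_M)=\nu(g_{\Delta_M}\varphi_M)$. By \eqref{e.dlr},
$C_M(\Delta_M)=\nu(g_{\Delta_M\setminus\la}\,\varphi_M)$. Since
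$|\varphi_M|\le2\|f\|_\infty$, inequality \eqref{e.hel} gives
\[
\bigl|C_M(\Delta_M)-\mu(\varphi_M)\bigr|\;\le\;
4\|f\|_\infty\sqrt{H_{\Delta_M}-H_{\Delta_M\setminus\la}}
\;\longrightarrow\;0 .
\]
By dominated convergence $\mu(\varphi_M)\to\mu(\gamma_\la f)-\mu(f)$. This
proves \eqref{e.lim}, and \eqref{e.crit} follows because local functions
determine a measure.\done

\subsection{Proof of Proposition \protect\ref{p.counter}}

Identify a configuration with the set of sites at which it equals $1$, so
that $\theta=\emptyset$ and $\omega_S\theta_{S^c}=\omega\cap S$. For empty
$\la$ the kernels are the identity and $C_M=0$, so we take $\la$ nonempty.

\paragraph{The specifications.}
For nonempty $A\subset\Z$ let $\gen A$ be the smallest coset of a subgroup
of $\Z$ that contains $A$. It is a single point or a progression $a+L\Z$.
Put $\gen\emptyset=\emptyset$. Then:
\begin{itemize}
\item[(i)] $A\subset B\subset\gen A$ implies $\gen B=\gen A$;
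\item[(ii)] $\gen A=\gen{A_0}$ for some finite $A_0\subset A$, because
subgroups of $\Z$ are finitely generated.
\end{itemize}
Let $\gamma_\la(\,\cdot\,|\omega)$ be the point mass at
\[
\Phi_\la\omega=(\omega\setminus\la)\cup
\bigl(\gen{\omega\setminus\la}\cap\la\bigr),
\]
and let
\[
\tilde\gamma_\la(\,\cdot\,|\omega)=
\begin{cases}
\gamma_\la(\,\cdot\,|\omega)&\text{if }\omega\not\subset\la,\\
u_\la:=|\la|^{-1}\sum_{x\in\la}\delta_{\{x\}}&\text{if }\omega\subset\la.
\end{cases}
\]
The one-particle law $u_\la$ is borrowed from the standard example of a
specification without consistent measures \cite[Chapter 4]{Geo}.

Both families are translation invariant and proper, and they are
$\F_{\la^c}$-measurable by (ii). Let $\la\subset\la'$,
$A=\omega\setminus\la'$ and $\omega'=\Phi_{\la'}\omega$. Then
$A\subset\omega'\setminus\la\subset\gen A$, so (i) gives
$\Phi_\la\omega'=\omega'$. This proves
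$\gamma_{\la'}\gamma_\la=\gamma_{\la'}$, and also the same identity for
$\tilde\gamma$ when $A\ne\emptyset$. When $A=\emptyset$ we need
$u_{\la'}\tilde\gamma_\la=u_{\la'}$. This holds because $\tilde\gamma_\la$
leaves a lone particle outside $\la$ where it is, and moves a lone particle
in $\la$ to a uniform site of $\la$. So both families are specifications.

By (i) and (ii), $\gen{(\omega\cap S)\setminus\la}=\gen{\omega\setminus\la}$
for all $S$ containing a suitable finite set. For such $S$, both kernels
fill $\la$ in the same way given $\omega\cap S$ as given $\omega$. Hence
both specifications are quasilocal in the direction $\emptyset$.

\paragraph{The measures.}
Let $t_n=ce^{-\sqrt n}$ for $n\ge0$, with $c$ such that
$\sum_{n\ge0}t_n=1$. Let $w_L=t_{L-1}-t_L>0$ for $L\ge1$. Then
\[
\sum_{L>n}w_L=t_n,\qquad \sum_{L>n}(L-n)\,w_L=\sum_{k\ge n}t_k .
\]
In particular $\sum_L Lw_L=1$, so
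\[
\mu=\delta_\emptyset,\qquad
\nu=\sum_{L\ge1}w_L\sum_{a=0}^{L-1}\delta_{a+L\Z}
\]
are translation-invariant probability measures. Both specifications fix
each $\delta_{a+L\Z}$, because $\gen{(a+L\Z)\setminus\la}=a+L\Z$. Thus $\nu$
is consistent with both. The measure $\mu$ is consistent with $\gamma$, but
$\mu\tilde\gamma_\la=u_\la\ne\mu$.

Exactly $\max(L-2M-1,0)$ progressions of step $L$ miss $\la_M$. For
$x\in\la_M$, the progression $x+L\Z$ meets $\la_M$ only at $x$ if and only
if $L>M+|x|$. Therefore
\[
p_M:=\nu(\omega\cap\la_M=\emptyset)=\sum_{k\ge2M+1}t_k,
\qquad
\nu(\omega\cap\la_M=\{x\})=t_{M+|x|}.
\]
Comparison with an integral gives
\[
t_{2M+1}\;\le\;p_M\;\le\;2c\,(1+\sqrt{2M})\,e^{-\sqrt{2M}} .
\]
By the lower bound, $H_{\la_M}=-\log p_M=O(\sqrt M)$, so $h(\mu|\nu)=0$. By
the upper bound, $p_M/t_M\to0$. In particular the cubes are not admissible:
\[
H_{\la_M}-H_{\la_M\setminus\{0\}}=\log(1+t_M/p_M)\longrightarrow\infty .
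\]

\paragraph{The truncation errors.}
Let $\la\subset\la_r$, $M\ge3r$, and
$E_M=\{\omega:\omega\cap\la_M\subset\la\}$. A progression with two points
in $\la$ has step at most $2r$, so it meets $(r,3r]$ and is not in $E_M$.
Under $\nu(\,\cdot\,|E_M)$ the set $\omega\cap\la_M$ is therefore either
empty or a singleton $\{x\}\subset\la$, with probabilities proportional to
$p_M$ and $t_{M+|x|}$. As $p_M/t_M\to0$ and $t_{M+|x|}/t_M\to1$, we obtain
$\nu(f|E_M)\to u_\la(f)$ for every local $f$.

Let $\pi$ be either specification. We have
$g_{\la_M\setminus\la}=\mathbf 1_{E_M}/\nu(E_M)$, and on $E_M$ the function
$\pi^{M,\theta}_\la f$ equals $\pi_\la(f|\emptyset)$. By \eqref{e.dlr},
\[
C_M(\la_M)=\pi_\la(f|\emptyset)-\nu(f|E_M)
\;\longrightarrow\;\pi_\la(f|\emptyset)-u_\la(f).
\]
For $\pi=\gamma$, $\la=\{0\}$ and $f(\omega)=\omega_0$ the limit is $-1$.
For $\pi=\tilde\gamma$ it is always $0$.\done

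\subsection{Proof of Corollary \protect\ref{c.cont}}

Let $o_M(\omega)$ be the oscillation of $\gamma_\la f$ over the
configurations that agree with $\omega$ on $\la_M$. This function is
$\F_{\la_M\setminus\la}$-measurable, is bounded by $2\|f\|_\infty$, and
tends to zero on $\Omega_\gamma$. For any $\theta$ we have
$|\gamma^{M,\theta}_\la f-\gamma_\la f|\le o_M$. So Theorem \ref{t.main}
applies by Remark \ref{r.as}, and
\[
|C_M(\Delta_M)|\le\nu(g_{\Delta_M\setminus\la}\,o_M)=\mu(o_M)
\longrightarrow0 .
\]
By \eqref{e.crit}, $\mu\in\Ginv(\gamma)$.\done

\subsection{Proof of Corollary \protect\ref{c.mon}}

\paragraph{Part (a)}
Take $\mu=\mu^-$ and $\nu=\mu^+$. Let $F$ be local and increasing, let
$D\subset V$ be finite, and let $[\eta_D]$ be a cylinder of positive
$\mu^-$-measure, hence of positive $\mu^+$-measure. From
$\gamma_V=\gamma_V\gamma_{V\setminus D}$ and properness,
\[
\gamma_V\bigl(F\,\mathbf 1_{[\eta_D]}\big|\pm\bigr)
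=\gamma_{V\setminus D}(F|\eta_D\pm_{D^c})\;
\gamma_V\bigl([\eta_D]\big|\pm\bigr).
\]
The first factor on the right is at least as large for $+$ as for $-$.
Letting $V\uparrow\Z^d$ gives $\mu^-(F|[\eta_D])\le\mu^+(F|[\eta_D])$.
Averaging over $\eta_D$ with respect to $\mu^-$, we find
\begin{equation}\label{e.dom}
\mu^-(F)\le\mu^+(g_D F).
\end{equation}

Let $f$ be local and increasing. By bounded convergence \eqref{e.dom}
extends to $F=\gamma^{(+)}_\la f=\lim_M\gamma^{M,+}_\la f$. Apply Theorem
\ref{t.main} to $\gamma^{(+)}$ with $\theta=+$. The truncation of
$\gamma^{(+)}_\la f$ is $\gamma^{M,+}_\la f$, which is
$\F_{\la_M\setminus\la}$-measurable. So \eqref{e.dom}, with
$D=\Delta_M\setminus\la$, yields
\[
C_M(\Delta_M)\le\mu^-\bigl(\gamma^{M,+}_\la f-\gamma^{(+)}_\la f\bigr)
\longrightarrow0 .
\]
By \eqref{e.lim},
$\mu^-(\gamma^{(+)}_\la f)\le\mu^-(f)=\mu^-(\gamma^{(-)}_\la f)$. In view of
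\eqref{e.sand}, $\gamma^{(+)}_\la f=\gamma^{(-)}_\la f$ holds
$\mu^-$-almost surely. Countably many pairs $(\la,f)$ determine
$\Omega_\pm$, so $\mu^-(\Omega_\pm)=1$. The other assertions follow from
$\mu^-\in\G(\gamma^{(-)})$ and the inclusion at the end of Section
\ref{s.mon}.

\paragraph{Part (b)}
Since $\Omega_\pm\subset\Omega_{\gamma^{(+)}}$, this is Corollary
\ref{c.cont} for $\gamma^{(+)}$ and $\nu=\mu^+$.

\medskip
Reversing the order on $\Omega_0$ exchanges the two signs.\done

\end{document}
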